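\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oO}{\overline{\mathcal{O}}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ou}{\overline{u}}
\newcommand{\uv}{\underline{v}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Uniqueness for doubly nonlinear SPDEs]
{Doubly nonlinear stochastic parabolic equations: strong solutions,
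pathwise uniqueness, and regularization by noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K55, 35R60, 35D40, 60H15, 60H50}
\keywords{Doubly nonlinear stochastic equations, pathwise uniqueness,
regularization by noise, obstacle problem, viscosity solutions}

\begin{abstract}
We study stochastic parabolic equations in which a monotone graph acts on the
rate and the energy is of $p$-Laplace type, in any space dimension. For this
genuinely doubly nonlinear problem we prove that probabilistically strong
solutions exist for every initial datum of finite energy. If the dissipation is
strongly monotone, we obtain pathwise uniqueness and Lipschitz dependence on
continuous data, for additive noise and a large class of multiplicative noises.
If it is only strictly monotone, the deterministic problem can have a continuum
of solutions, and we show that one positive Brownian mode restores pathwise
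uniqueness. The proofs rest on an It\^o inequality for the energy of an obstacle
problem, which implies that all finite-energy solutions with continuous data are
pathwise viscosity solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The doubly nonlinear equation
\begin{equation}\label{eq:det}
\alpha(\partial_t u)-\dv\beta(\nabla u)\ni f(t,x,u,\nabla u)
\end{equation}
balances a dissipative force, given by a maximal monotone graph $\alpha$,
against the force generated by a convex energy and an external load. The
standard example is $\beta(\xi)=|\xi|^{p-2}\xi$, with a graph $\alpha$
describing nonlinear viscosity or viscosity combined with dry friction.
Existence is covered by the theory of {\sc Colli \& Visintin} \cite{CV} and
{\sc Colli} \cite{Colli}. Uniqueness can fail even for linear $\beta$, see
{\sc Akagi} \cite{Akagi}.

{\sc Scarpa \& Stefanelli} \cite{SS} developed a stochastic theory in which the
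state is an It\^o process and the dissipation acts on its absolutely continuous
part $u^d$. For \eqref{eq:det} this gives
\begin{equation}\label{eq:main}
\begin{cases}
\d u=\partial_tu^d\,\d t+\sum_jg_j(x,u)\,\d W_j\,,\qquad u(0)=u_0\,,\\
\alpha(\partial_tu^d)-\dv\beta(\nabla u)\ni f(t,x,u,\nabla u)\,,
\end{cases}
\end{equation}
where the $W_j$ are independent Brownian motions. Working in an abstract Hilbert
space, they construct martingale solutions. They obtain uniqueness and
probabilistically strong solutions when the dissipation is strongly monotone and
the elliptic operator and the noise coefficient are \emph{linear}. Two questions
remain. Is \eqref{eq:main} well posed when both $\alpha$ and $\beta$ are
nonlinear? When \eqref{eq:det} has several solutions, can the noise single out
one?

We answer both questions for $p\ge2$, in every dimension, with smooth noise
coefficients and a strictly monotone graph $\alpha$ that is bi-Lipschitz near
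infinity.
\begin{itemize}
\item A probabilistically strong solution exists for every initial datum of
finite energy (Theorem~\ref{thm1}).
\item If $\alpha$ is strongly monotone, solutions with continuous data are
pathwise unique, order preserving, and locally Lipschitz functions of the data
in the uniform norm (Theorem~\ref{thm2}). This holds for all $p\geq 2$ if the
noise is additive or has the form $g_j(u)$. General coefficients $g_j(x,u)$ are
allowed unless the operator is degenerate and $2<p<4$.
\item Without strong monotonicity, pathwise uniqueness holds for Lipschitz data
as soon as one linear combination of the $g_j$ is positive
(Theorem~\ref{thm3}). We prove this on the torus and, for nondegenerate
operators, under Dirichlet conditions.
\end{itemize}
Uniqueness always refers to the whole class of finite-energy solutions. These
are not assumed to be bounded, to have moments, or to arise from a particular
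approximation.

The difficulty is that the two monotone structures of the equation do not
cooperate. The monotonicity of $\beta$ suggests testing the difference of two
equations by the difference of the solutions, and that of $\alpha$ by the
difference of the rates. Either choice leaves a term without a sign. The maximum
principle respects both structures, but finite-energy solutions are too rough
for it: their rate is only square integrable. Already for
$|\partial_tu|^{p-2}\partial_tu=\Delta_pu$, {\sc Hynd \& Lindgren} \cite{HL}
proved uniqueness of viscosity solutions and left open whether weak solutions
belong to this class.

We close this gap for \eqref{eq:main} by a one-sided form of the relative energy
method. To compare $u$ with a smooth strict supersolution $\phi$, we solve the
obstacle problem above $u\vee\phi$ and follow its excess energy in time. The
reaction of the obstacle is concentrated where the elliptic terms are ordered,
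so that the monotonicity of $\alpha$ applies. Moreover, the mass of the reaction
dominates the measure of the set where the minimizer leaves $\phi$, and this
absorbs the It\^o correction. It follows that $u$ is a viscosity solution of a
random equation. The principal part of that equation depends on the unknown and
has superlinear growth in the gradient, and we prove two comparison principles
for it. The first one is stable enough to be combined with Girsanov's theorem.

As far as we know, all earlier uniqueness theorems for \eqref{eq:main} with
nonlinear $\alpha$ require a linear principal part. Besides \cite{SS}, we refer
to the stochastic Barenblatt equations of {\sc Bauzet, Giacomoni, \& Vallet}
\cite{BGV,BV}. The closest result on regularization is due to
{\sc Orrieri, Scarpa, \& Stefanelli} \cite{OSS}. For a linear principal part and
rough additive noise acting on all modes, they prove uniqueness in law of the
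limits of a fixed sequence of Yosida approximations, without identifying the
dissipation in the limit. Theorem~\ref{thm3} concerns smooth noise instead. It
gives pathwise uniqueness of solutions of the equation itself, and applies to
their main example with a single Brownian motion, see Corollary~\ref{cor2}.

Several of our tools are classical. The removal of the noise by a stochastic
flow follows {\sc Lions \& Souganidis} \cite{LS} and {\sc Buckdahn \& Ma}
\cite{BM}, see also \cite{BKMZ}. Concave penalizations come from
{\sc Ishii \& Lions} \cite{IL}, and deterministic doubly nonlinear viscosity
solutions are studied in \cite{CD,HL}. Comparison was combined with Girsanov's
theorem for semilinear equations by {\sc Gy\"ongy \& Pardoux} \cite{GP}.
Deducing generic uniqueness from strict comparison is familiar from front
propagation \cite{BSS}. The identification of $\alpha$ follows the $\limsup$
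argument of \cite{CV,SS}.

Section~\ref{sec:main} contains the assumptions and the results. The It\^o
inequality for the obstacle problem is proved in Section~\ref{sec:ito} and
applied in Section~\ref{sec:visc}. Section~\ref{sec:comp} establishes the
comparison principles and Section~\ref{sec:mart} constructs martingale
solutions. The main theorems are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:appl} gives examples.

\section{Setting and main results}\label{sec:main}

\subsection{Setting and notation}
Let $T>0$, $p\ge2$, and $d\ge1$. The set $\OO$ is either a bounded $C^2$ domain
in $\R^d$ or the flat torus $\mathbb T^d$. In the first case $\dist(x)$ is the
distance from $x$ to $\partial\OO$. In the second, functions are periodic,
$W^{1,p}_0=W^{1,p}$, and statements about $\partial\OO$ are void. We set
\[
H:=L^2(\OO)\,,\qquad V:=W^{1,p}_0(\OO)\,,
\]
and write $(\cdot,\cdot)$ for the $L^2$ scalar product. A \emph{stochastic
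basis} is a filtered probability space $(\Omega,\cF,(\cF_t)_t,\P)$ with the
usual conditions, together with a sequence $W=(W_j)_j$ of independent
$(\cF_t)_t$-Brownian motions. Positive constants $c,C$ may change from line to
line.

\subsection{Assumptions}\label{ssec:ass}
The following hypotheses are in force in the whole paper.

\begin{itemize}\setlength\itemsep{.7em}
\item {\bf Assumption A:} $\alpha=\gamma^{-1}$, where $\gamma:\R\to\R$ is
continuous, nondecreasing, and bi-Lipschitz on $(-\infty,-A_0]$ and on
$[A_0,\infty)$ for some $A_0>0$.

\item {\bf Assumption B:} $\beta=D\widehat\beta$, where
$\widehat\beta\in C^2(\R^d)\cap C^3(\R^d\setminus\{0\})$,
$\widehat\beta(0)=0$, and $\beta(0)=0$. For some $\mu\in\{0,1\}$, with $\mu=1$
if $p=2$, the matrix $a:=D^2\widehat\beta$ satisfies
\[
c(\mu+|\xi|)^{p-2}I\le a(\xi)\le C(\mu+|\xi|)^{p-2}I\,,\qquad
|Da(\xi)|\le C(\mu+|\xi|)^{p-3}\,.
\]

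\item {\bf Assumption F:} $f:[0,T]\times\oO\times\R\times\R^d\to\R$ is
continuous, and Lipschitz in its last three variables uniformly in time.

\item {\bf Assumption G:} $g_j\in C^5(\R^d\times\R)$, $g_j(x,0)=0$ for
$x\in\partial\OO$, and
\[
\sum_j\big(|g_j(0,0)|+\norm{Dg_j}_{C^4_b}\big)^2<\infty\,.
\]
\end{itemize}

Thus $\alpha$ is strictly monotone, coercive, and linearly bounded, and it may
be multivalued. It is strongly monotone exactly when $\gamma$ is Lipschitz. For
$A\in\R$, $r\ge0$, and $\eta>0$ we have
\begin{equation}\label{eq:gamma}
cr-C\le\gamma(A+r)-\gamma(A)\le\eta+C_\eta r\,.
\end{equation}
Moreover, for $A\in\R$ and $\lambda\in[1/3,3]$ there is $\ell\in\R$ such that
\begin{equation}\label{eq:ell}
|\ell-1|+|\lambda\gamma(A)-\gamma(\ell A)|\le C|\lambda-1|\,.
\end{equation}
Indeed, for large $|A|$ one solves $\gamma(\ell A)=\lambda\gamma(A)$ on the
relevant half-line, and otherwise one takes $\ell=1$.

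The $p$-Laplacian with $p>2$ corresponds to $\mu=0$. Assumption {\bf B} gives
\begin{equation}\label{eq:pconv}
\widehat\beta(\xi')-\widehat\beta(\xi)-\beta(\xi)\cdot(\xi'-\xi)
\ge c|\xi'-\xi|^p\,,
\end{equation}
and the square root $\sigma:=a^{1/2}$ satisfies
\begin{equation}\label{eq:sigma}
|\sigma(\xi)-\sigma(\xi')|\le C(\mu+|\xi|+|\xi'|)^{(p-4)/2}|\xi-\xi'|\,.
\end{equation}
To see \eqref{eq:sigma}, integrate $D\sigma$ along the segment if
$4|\xi-\xi'|\le\mu+|\xi|+|\xi'|$, and bound the two terms separately otherwise.
We define
\[
\widehat B(u):=\int_\OO\widehat\beta(\nabla u)\,,\qquad
B(u):=-\dv\beta(\nabla u)\,,\qquad F(u):=f(\cdot,\cdot,u,\nabla u)\,,
\]
and abbreviate $g_j(\cdot,u)$ to $g_j(u)$.

\subsection{Main results}
A \emph{solution} of \eqref{eq:main} on a stochastic basis is a progressive
process $u$ such that, almost surely,
\[
u\in C^0([0,T];H)\cap L^\infty(0,T;V)\,,\qquad B(u)\in L^2(0,T;H)\,,
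\]
and, with $\partial_tu^d:=\gamma(F(u)-B(u))$,
\[
u(t)=u_0+\int_0^t\partial_tu^d\,\d s+\sum_j\int_0^tg_j(u)\,\d W_j
\qquad\forall\,t\in[0,T]\,.
\]
This is the analytically strong notion of \cite{SS}, without moment conditions.
A \emph{martingale solution} is a solution on some basis. A solution is
\emph{probabilistically strong} if it is adapted to the augmented filtration of
$W$.

\begin{thm}[Existence of strong solutions]\label{thm1}
For every $u_0\in V$, problem \eqref{eq:main} has a probabilistically strong
solution on every stochastic basis.
\end{thm}

\begin{thm}[Well-posedness]\label{thm2}
Let $\alpha$ be strongly monotone, and assume one of the following:
\begin{itemize}
\item[(S1)] $\mu=1$ or $p\ge4$;
\item[(S2)] the $g_j$ do not depend on $x$;
\item[(S3)] the $g_j$ do not depend on $u$.
\end{itemize}
For every $u_0\in V\cap C^0(\oO)$, problem \eqref{eq:main} has exactly one
solution on every stochastic basis, and it is probabilistically strong.
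Furthermore, for every $R_0>0$ there is an almost surely finite random variable
$K$ such that solutions $u,v$ with data $u_0,v_0\in V\cap C^0(\oO)$ bounded by
$R_0$ satisfy
\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}\norm{(u-v)^+(t)}_{L^\infty(\OO)}
\le K\norm{(u_0-v_0)^+}_{L^\infty(\OO)}\qquad\P\text{-a.s.}
\end{equation}
\end{thm}

For $p>d$ this covers all data of finite energy. The last theorem needs neither
strong monotonicity nor (S1)--(S3).

\begin{thm}[Uniqueness by noise]\label{thm3}
Let $\OO=\mathbb T^d$ or $\mu=1$. Assume that for some $h\in\ell^2$
\begin{equation}\label{eq:pos}
g_*(x,r):=\sum_jh_jg_j(x,r)>0\qquad\forall\,(x,r)\in\OO\times\R\,.
\end{equation}
For every Lipschitz $u_0\in V$, problem \eqref{eq:main} has exactly one solution
on every stochastic basis, and it is probabilistically strong. Solutions with
ordered Lipschitz data are ordered.
\end{thm}

We leave open uniqueness for discontinuous data, Theorem~\ref{thm2} when
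(S1)--(S3) all fail, and Theorem~\ref{thm3} for the degenerate Dirichlet
problem.

\section{An It\^o inequality for the obstacle problem}\label{sec:ito}

Here and in Section~\ref{sec:visc} we allow an additional drift. Given a
Lipschitz function $k:\oO\times\R\to\R$, let $u$ be a solution in the above
sense with
\begin{equation}\label{eq:k}
\partial_tu^d=\gamma(F(u)-B(u))+k(x,u)\,.
\end{equation}
Let $D$ be $\OO$ or an open subset with $C^2$ boundary. A \emph{test field} on
$D$ is an adapted process $\phi$ with continuous paths in $C^2(\overline D)$
such that
\[
\d\phi=b\,\d t+\sum_jg_j(\phi)\,\d W_j\,,
\]
where $b$ is adapted and has continuous paths in $C^1(\overline D)$.

\begin{prop}[Comparison with test fields]\label{prop:test}
Let $\phi$ be a test field on $D$, $t_0\in[0,T)$, $\kappa\in\R$, and $\delta>0$.
Almost surely, the following holds for every $t_1\in(t_0,T]$. If
$u(t_0)\le\phi(t_0)$ in $D$ and, at all times in $[t_0,t_1]$,
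\begin{equation}\label{eq:H}
\begin{gathered}
(u-\phi)^+\in W^{1,p}_0(D)\,,\qquad
\dv\beta(\nabla\phi)\le\kappa-\delta\quad\text{in }D\,,\\
b\ge\gamma(\kappa+F(\phi))+k(x,\phi)+\delta\quad\text{in }D\,,
\end{gathered}
\end{equation}
then $u(t)\le\phi(t)$ in $D$ for all $t\in[t_0,t_1]$.
\end{prop}

\begin{proof}
Fix an integer $N$. Let $\tau\le T$ be the first time after $t_0$ at which
\eqref{eq:H} fails or
\[
\norm{u(t)}_V+\norm{\phi(t)}_{C^2}+\norm{b(t)}_{C^1}
+\int_0^t\norm{B(u)}_H^2\,\d s>N\,.
\]
Put $\tau=t_0$ if the initial inequality fails. As the d\'ebut of a progressive
set, $\tau$ is a stopping time. Since $N$ is arbitrary and $u$ is continuous in
$H$, it suffices to show that $u\le\phi$ almost everywhere before $\tau$.
Constants may depend on $N$, $D$, $\kappa$, and $\delta$, and spatial integrals
are over $D$.

\smallskip\noindent{\sc Step 1: the obstacle problem.}
Fix $t\in[t_0,\tau)$ and let $J(z):=\int(\widehat\beta(\nabla z)+\kappa z)$. By
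\eqref{eq:pconv}, \eqref{eq:H}, and integration by parts,
\begin{equation}\label{eq:coerc}
J(\phi+y)-J(\phi)\ge c\int|\nabla y|^p+\delta\int y
\qquad\text{for }0\le y\in W^{1,p}_0(D)\,.
\end{equation}
Hence $J$ has a unique minimizer $z$ among the functions in
$\phi+W^{1,p}_0(D)$ that lie above $u\vee\phi$. (If $D=\mathbb T^d$, note that
$\kappa\ge\delta$.) Set
\[
y:=z-\phi\,,\quad Y:=(y,\nabla y)\,,\quad
\Psi:=J(z)-J(\phi)\,,\quad \mathsf m:=|\{y>0\}|\,.
\]
Since $u\vee\phi$ is a competitor, $\Psi\le C$. Therefore \eqref{eq:coerc} and
the Poincar\'e inequality give
\begin{equation}\label{eq:Y}
\int|Y|^p\le C\Psi\le C\,.
\end{equation}

Suppose that $B(u(t))\in H$. We need the Lewy--Stampacchia inequality, whose
lattice proof we recall (compare \cite{GiM}). For $z'\in\phi+W^{1,p}_0(D)$ we
have $(u-z')^+\in W_0^{1,p}(D)$, so locality and convexity give
\[
J(z'\vee u)-J(z')=J(u)-J(z'\wedge u)\le\int(B(u)+\kappa)^+(u-z')^+\,.
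\]
The same argument applies to $\phi$. Thus $z$ minimizes, without any obstacle,
\[
z'\mapsto J(z')+\int(B(u)+\kappa)^+(u-z')^++\int(B(\phi)+\kappa)(\phi-z')^+\,.
\]
The Euler--Lagrange inclusion shows that $B(z)+\kappa$ is a nonnegative
function in $L^2(D)$, and that
\begin{equation}\label{eq:LS}
0\le\nu:=(B(z)+\kappa)\one_{\{y>0\}}\le(B(u)+\kappa)^+\one_{\{z=u\}}\,.
\end{equation}
Test $B(z)-B(\phi)$ by $\min\{ny,1\}$ and let $n\to\infty$. The monotonicity of
$\beta$ gives the key lower bound
\begin{equation}\label{eq:mass}
\int\nu\ge\int_{\{y>0\}}(B(\phi)+\kappa)\ge\delta\,\mathsf m\,.
\end{equation}
Finally, if $u'\in L^2(D)$ and $z'\in\phi+W^{1,p}_0(D)$ satisfy
$z'\ge u'\vee\phi$, then
\begin{equation}\label{eq:subgr}
J(z')-J(z)\ge(B(z)+\kappa,z'-z)\ge(\nu,u'-u)\,.
\end{equation}
The minimizer depends measurably on $(u,\phi)$, so these objects are progressive
processes. We extend $\Psi,\mathsf m,Y,\nu$, and $v:=\partial_tu^d-b$ by zero for
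$t\ge\tau$. Then $\nu,v\in L^2(\Omega\times(t_0,T)\times D)$.

\smallskip\noindent{\sc Step 2: the drift.}
Almost everywhere on $\{\nu>0\}$ we have $u=z$, $\nabla u=\nabla z$, and
$-B(u)\le\kappa-\nu$. There, with $A:=\kappa+F(\phi)$,
\[
v\le\gamma(A+C|Y|-\nu)-\gamma(A)+Cy-\delta\,.
\]
The increment of $\gamma$ is nonpositive if $\nu\ge C|Y|$. By
\eqref{eq:gamma}, its product with $\nu$ is therefore at most $C|Y|(1+|Y|)$.
Also,
\[
\int\nu y=\int(\beta(\nabla z)\cdot\nabla y+\kappa y)\le C\int(|Y|+|Y|^p)\,.
\]
Since $Y=0$ almost everywhere on $\{y=0\}$, Young's inequality,
\eqref{eq:Y}, and \eqref{eq:mass} yield
\begin{equation}\label{eq:drift}
(\nu,v)\le-\delta^2\mathsf m+C\int(|Y|+|Y|^p)
\le-\tfrac12\delta^2\mathsf m+C\Psi\,.
\end{equation}

\smallskip\noindent{\sc Step 3: the noise.}
Fix $t\ge t_0$ and work on the event $\{t<\tau\}\in\cF_t$. For $s\ge t$, let
$z_s(x)$ and $u_s(x)$ solve the scalar equation
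\begin{equation}\label{eq:sde}
\d r=b(s,x)\,\d s+\sum_jg_j(x,r)\,\d W_j\,,
\end{equation}
stopped at $\tau$, with initial values $z(t,x)$ and $u(t,x)$. The process
$\phi_s:=\phi(s\wedge\tau)$ solves the same equation. The difference of two
solutions satisfies a linear equation and keeps its sign, so
$z_s\ge u_s\vee\phi_s$. Picard iteration shows that
$y_s:=z_s-\phi_s\in W^{1,p}_0(D)$. For almost every $x$, both
$(z_s,\nabla z_s)$ and $(\phi_s,\nabla\phi_s)$ solve \eqref{eq:sde} coupled with
\[
\d\xi=\nabla b\,\d s+\sum_jG_j\,\d W_j\,,\qquad
G_j:=\nabla_xg_j(x,r)+\partial_rg_j(x,r)\xi\,.
\]
By uniqueness for this system, $Y_s:=(y_s,\nabla y_s)$ vanishes almost
everywhere on $\{y(t)=0\}$. The coefficients have linear growth, so
$\E\int|Y_s-Y(t)|^p\le C(s-t)$.

By the finite-dimensional It\^o formula, the drift of
$\widehat\beta(\xi)+\kappa r$ is
\[
\mathcal G(r,\xi):=\beta(\xi)\cdot\nabla b+\kappa b
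+\tfrac12\sum_ja(\xi)G_j\cdot G_j\,.
\]
Uniformly in $x$ and $s<\tau$, this function is continuous on bounded sets and
bounded by $C(1+|\xi|^p)$. Since $(\phi_s,\nabla\phi_s)$ is bounded,
distinguishing small and large $|Y_s|$ gives
\[
\mathcal G(z_s,\nabla z_s)-\mathcal G(\phi_s,\nabla\phi_s)
\le\tfrac12\delta^2\one_{\{y(t)>0\}}+C|Y_s|^p\,.
\]
Integrating in $s$ and $x$ and taking expectations, we obtain
\[
\E\one_{\{t<\tau\}}\big(J(z_{t+h})-J(\phi_{t+h})\big)
\le\E\Psi(t)+h\E\big(\tfrac12\delta^2\mathsf m(t)+C\Psi(t)\big)+Ch^2\,.
\]
The difference on the left is nonnegative, because \eqref{eq:coerc} remains true
at time $\tau$ by continuity. We may thus restrict it to $\{t+h<\tau\}$ and use
\eqref{eq:subgr} at time $t+h$, with $z'=z_{t+h}$ and $u'=u_{t+h}$. For almost
every value of $t+h$ this gives
\begin{equation}\label{eq:step}
\E\Psi(t+h)-\E\Psi(t)\le h\E\big(\tfrac12\delta^2\mathsf m(t)+C\Psi(t)\big)
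+Ch^2+\E(\nu(t+h),X_{t,h})\,,
\end{equation}
where $X_{t,h}:=\one_{\{t<\tau\}}(u((t+h)\wedge\tau)-u_{t+h})$.

\smallskip\noindent{\sc Step 4: conclusion.}
The process $h\mapsto X_{t,h}$ starts at zero, has drift $v(t+h)$, and has
diffusion coefficient bounded by $C|X_{t,h}|$. The It\^o isometry and Gronwall's
lemma give
\[
\E\Big\|X_{t,h}-\int_t^{t+h}v\,\d s\Big\|_{L^2}^2
\le Ch^2\,\E\int_t^{t+h}\norm{v}_{L^2}^2\,\d s\,.
\]
Thus $X_{\cdot,h}/h\to v$ in $L^2(\Omega\times(t_0,T)\times D)$, and also
$\nu(\cdot+h)\to\nu$ there. Since $\Psi(t_0)=0$, inequality \eqref{eq:step} at
$t=t_0$ and the Cauchy--Schwarz inequality imply
\[
\frac1h\int_{t_0}^{t_0+h}\E\Psi\,\d s
\le Ch+C\,\E\int_{t_0}^{t_0+h}\big(\norm{\nu}_{L^2}^2+\norm{v}_{L^2}^2\big)\d s
\to0\,.
\]
Now divide \eqref{eq:step} by $h$, integrate in $t$, and let $h\searrow0$. For
almost every $t$ we arrive at the It\^o inequality
\[
\E\Psi(t)\le\E\int_{t_0}^t\big((\nu,v)+\tfrac12\delta^2\mathsf m+C\Psi\big)\d s\,.
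\]
By \eqref{eq:drift}, the right side is at most $C\int_{t_0}^t\E\Psi\,\d s$.
Hence $\Psi=0$, and $u\le z=\phi$ almost everywhere before $\tau$.
\end{proof}

\section{Finite-energy solutions are viscosity solutions}\label{sec:visc}

Let $\Phi_t(x,r)$ solve $\d\Phi=\sum_jg_j(x,\Phi)\,\d W_j$ with
$\Phi_0(x,r)=r$. By Assumption {\bf G}, the maps $(x,r)\mapsto(x,\Phi_t(x,r))$
form a stochastic flow of $C^4$ diffeomorphisms \cite[\S4.6]{Kunita}, and
$\partial_r\Phi>0$. Kolmogorov's criterion, applied to the derivatives, shows
that almost surely $t\mapsto\Phi_t$ is H\"older continuous in $C^4_{\rm loc}$
with every exponent below $1/2$. The same then holds for $\Phi_t^{-1}$ in
$C^3_{\rm loc}$. Inverses and compositions refer to the variable $r$. Note that
$\Phi_t(x,0)=0$ for $x\in\partial\OO$.

Fix such a realization. A \emph{chart} is a map $\Gamma_t=\Phi_t\circ\Xi_t$,
where $\Xi$ is $C^1$ in $t$, $C^3$ in $(x,r)$, and an increasing diffeomorphism
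of $\R$ in $r$. The substitution $u=\Gamma_t(x,w)$ formally turns the equation
with drift \eqref{eq:k} into
\begin{equation}\label{eq:chart}
\partial_r\Gamma\,\partial_tw+e
=\gamma\big(\mathcal A(t,x,w,\nabla w,D^2w)\big)+k(x,\Gamma)\,.
\end{equation}
Here $e:=(\partial_r\Phi\circ\Xi)\,\partial_t\Xi$ and
\begin{gather*}
\mathcal A(t,x,r,q,X):=\Tr[a(P)(\partial_r\Gamma\,X+Z)]+f(t,x,\Gamma,P)\,,\\
P:=\nabla_x\Gamma+\partial_r\Gamma\,q\,,\qquad
Z:=D_x^2\Gamma+2\nabla_x\partial_r\Gamma\otimes q
+\partial_r^2\Gamma\,q\otimes q\,.
\end{gather*}
A bounded upper semicontinuous function $\ou$ on $[0,T]\times\oO$ is a
\emph{$k$-subsolution} if $w=\Gamma^{-1}(\ou)$ is a viscosity subsolution
\cite{CIL} of \eqref{eq:chart} in $(0,T)\times\OO$. This does not depend on the
chart, since a $C^{1,2}$ test function $\varphi$ for $\Gamma$ corresponds to the
$C^{1,2}$ test function $\Xi_t(x,\varphi)$ for $\Phi$. We define
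\emph{$k$-supersolutions} in the same way.

Let $u^*$ and $u_*$ be the essential upper and lower limits of $u$ on
$[0,T]\times\oO$. By continuity in $H$, we have $u_*(t)\le u(t)\le u^*(t)$
almost everywhere in $\OO$, for every $t$.

\begin{prop}\label{prop:visc}
Let $u$ be a solution with drift \eqref{eq:k} and datum
$u_0\in V\cap C^0(\oO)$ with $|u_0|\le R_0$. Almost surely:
\begin{itemize}
\item[(i)] $|u|\le R$, where $R<\infty$ depends only on $R_0$, the coefficients,
and the path of $W$;
\item[(ii)] $u^*(0)=u_*(0)=u_0$ and $u^*=u_*=0$ on $[0,T]\times\partial\OO$.
If $u_0$ is Lipschitz, then $|u|\le C\dist$ with a random constant $C$;
\item[(iii)] $u^*$ is a $k$-subsolution and $u_*$ is a $k$-supersolution.
\end{itemize}
\end{prop}

\begin{proof}
The assumptions are invariant under $u\mapsto-u$, so we prove only the upper
bounds and the statement on $u^*$. All test fields and parameters below are
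taken from fixed countable families. Proposition~\ref{prop:test} then holds for
all of them outside one null set, and they may be selected depending on the
realization.

(i) Choose $C_0$ such that
$\gamma(\kappa+f(t,x,r,\xi))+k(x,r)+1\le C_0(1+|\kappa|+|\xi|+|r|)$. For an
integer $K\ge R_0$, let
\[
\d\phi^K=\big(K+C_0(1+|\phi^K|^2)^{1/2}\big)\d t+\sum_jg_j(\phi^K)\,\d W_j\,,
\qquad\phi^K(0)=K\,.
\]
This is a test field on $\OO$, and it is positive on $\partial\OO$. Its spatial
derivatives start at zero, and their equations involve only derivatives of the
coefficients, which are bounded independently of $K$. Moment estimates up to
order three and the Sobolev embedding give
$\E\sup_t\norm{\nabla\phi^K(t)}_{C^1}\le C$, uniformly in $K$. Given $N$, we
can choose $\kappa$ and then $K$, depending only on $N$ and $R_0$, such that
\eqref{eq:H} holds with $\delta=1$ whenever
$\sup_t\norm{\nabla\phi^K(t)}_{C^1}\le N$. This event has probability at least
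$1-C/N$, and $u\le\phi^K$ on it. Let $N\to\infty$.

From now on we use the fields $\phi=\Phi_t(x,\varphi(t,x))$ with deterministic
$\varphi$. By the It\^o--Wentzell formula, their drift is
$b=\partial_r\Phi\,\partial_t\varphi$. Put $w:=\Phi^{-1}(u^*)$.

(ii) Take $\varphi=\varphi_0+Kt$ with a smooth $\varphi_0>u_0$. On $[0,1/K]$
the field $\phi$ is bounded in $C^2$ and $b\ge cK$, with constants independent
of $K$. For large $K$, Proposition~\ref{prop:test} gives $u\le\phi$ on this
interval. Hence $u^*(0)\le u_0$.

For the lateral boundary, take an integer $R'>\sup|w|$, a rational
$\iota\in[0,1]$, and
\[
\varphi:=\iota+K^{-1}\log(1+L\dist)\quad\text{on}\quad
D:=\{x\in\OO:\ L\dist(x)<e^{KR'}-1\}\,.
\]
For large $L$, the function $\dist$ is $C^2$ on $\overline D$, and
$LK^{-1}e^{-KR'}\le|\nabla\varphi|\le L$. We have
$D^2\varphi=-K\nabla\varphi\otimes\nabla\varphi+|\nabla\varphi|D^2\dist$, so
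$\dv\beta(\nabla\phi)\le(C-cK)|\nabla\varphi|^p$ for large $L$, where $c,C$ do
not depend on $K$ or $L$. Fix $K$ with $C-cK\le-1$. Then
$\dv\beta(\nabla\phi)\le-c'L^p$ and $F(\phi)\le CL$. Also $u<\phi$ near
$\partial D\cap\OO$. As $\gamma(-\infty)=-\infty$, condition \eqref{eq:H} holds
with $b=0$ for large $L$. The initial inequality holds for large $L$ if
$\iota>0$, and also for $\iota=0$ if $u_0$ is Lipschitz. Thus $u\le\phi$ in $D$,
which proves the boundary assertions.

(iii) Suppose that $w-\varphi$ has a strict local maximum equal to zero at an
interior point $(\bar t,\bar x)$, where $\varphi$ is smooth and the subsolution
inequality fails. At this point
\[
b>\gamma\big(\dv\beta(\nabla\phi)+F(\phi)\big)+k(x,\phi)\,.
\]
By continuity of $\gamma$, there are rational $\kappa,\delta$ and a rational
cylinder $[t_0,t_1]\times\overline D$ around $(\bar t,\bar x)$ on which the two
inequalities in \eqref{eq:H} are strict. Lower $\varphi$ slightly and
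approximate it in $C^2$ by a polynomial with rational coefficients. The two
inequalities persist, and we can arrange that $w<\varphi$ on the parabolic
boundary while $w(\bar t,\bar x)>\varphi(\bar t,\bar x)$. By upper
semicontinuity, $(u-\phi)^+(t)$ has compact support in $D$.
Proposition~\ref{prop:test} gives $w\le\varphi$ inside the cylinder, a
contradiction.
\end{proof}

\section{Comparison principles}\label{sec:comp}

This section is deterministic. We fix a realization of $\Phi$, a Lipschitz
function $k\le0$, a $k$-subsolution $\ou$, and a $0$-supersolution $\uv$, with
$|\ou|,|\uv|\le R$. Constants may depend on $R$. In a chart $\Gamma$ we write
$w_1:=\Gamma^{-1}(\ou)$ and $w_2:=\Gamma^{-1}(\uv)$. Norms of $\Gamma_t-r$ and
$e(t)$ are taken over $|r|\le R+1$ and $x$ in a ball containing $\oO$, or
$x\in\R^d$ in the periodic case. If $\norm{\Gamma_t-r}_{C^0}\le1$, then
$|w_i(t)|\le R+1$.

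\subsection{Doubling of variables}
We compare $w_1(t,x)-w_2(t,y)$, for $t\in[t_0,t_1)$, with $C^{1,2}$ functions
\begin{equation}\label{eq:Theta}
\Theta(t,x,y)=M(t)(1+\psi(x))+\log(1+\rho(t,z))\,,\qquad z:=x-y\,.
\end{equation}
Here $M>0$, $0\le\psi\le1$, and $\rho\ge|z|$ is radial and convex in $z$. Primes
on $\rho$ denote radial derivatives. In the periodic case $x,y\in\R^d$. If
$w_1-w_2\le\Theta$ everywhere, a point of equality is a \emph{contact point}. It
is \emph{interior} if $t>t_0$ and $x,y\notin\partial\OO$.

Our functions $\Theta=\Theta_\eps$ will depend continuously and increasingly on
$\eps>0$, and will tend to infinity as $\eps\to\infty$, as $t\nearrow t_1$, and
as $|z|\to\infty$. Set
\[
\eps_*:=\inf\{\eps>0:\ w_1-w_2\le\Theta_\eps\}\,.
\]
If $\eps_*>0$, compactness and semicontinuity provide a contact point for
$\Theta_{\eps_*}$. At a contact point $\Theta\le2R+2$, so that
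\[
\delta:=M+\rho\le C\,,\qquad c\rho'\le|q|\le\rho'\,,\qquad
\text{where } q:=\nabla_z\log(1+\rho)\,.
\]
We also put $Q:=1+|q|$ and $n:=1+|D_z^2\rho|$.

\begin{lem}\label{lem:double}
There is $\zeta_0>0$ with the following property. Let $(t,x,y)$ be an interior
contact point at which $\norm{\Gamma_t-r}_{C^3}\le\zeta$ and
$|\nabla\psi|\le\zeta$, with $\zeta\le\zeta_0$. There are $A_1,A_2\in\R$,
$P_1,P_2\in\R^d$, and $\lambda\in[1/2,3/2]$ such that $|P_i-q|\le C\zeta Q$ and
\begin{gather}
\lambda\,\partial_t\Theta\le\gamma(A_1)-\gamma(A_2)+k(x,\ou(t,x))
+C(1+\norm{e(t)}_{C^1})\delta\,,\label{eq:D1}\\
A_1-A_2\le C(nQ^{p-2}S^2+Q^pS+\delta)+\lambda M\Tr[a(P_1)D^2\psi]\,,
\label{eq:D2}
\end{gather}
where $S:=\zeta\delta+Q^{1-p/2}|\sigma(P_1)-\sigma(P_2)|$. Moreover:
\begin{itemize}
\item[(i)] $S\le C\zeta\delta$ if $\rho'\ge1$, if {\rm(S1)} holds, or if
$\psi=0$ and $\Gamma$ does not depend on $x$;
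\item[(ii)] if $\rho'\ge1$ and $\rho''=0$, one can add $-cQ^p$ to the right side
of \eqref{eq:D2}.
\end{itemize}
\end{lem}

\begin{proof}
Let $N:=D_z^2\log(1+\rho)+\iota I$ with a small $\iota\in(0,1)$, so that
$N\le nI$. Apply the parabolic theorem on sums \cite[Thm.~8.3]{CIL} to
$w_1-M\psi$ and $w_2$. Its hypothesis on time derivatives follows from
\eqref{eq:chart}. It gives a limiting superjet
$(b_1,q+M\nabla\psi,X_1+MD^2\psi)$ of $w_1$ at $(t,x)$ and a limiting subjet
$(b_2,q,X_2)$ of $w_2$ at $(t,y)$, with $b_1-b_2=\partial_t\Theta$ and
\begin{equation}\label{eq:matrix}
X_1\xi\cdot\xi-X_2\xi'\cdot\xi'\le N(\xi-\xi')\cdot(\xi-\xi')
\qquad\forall\,\xi,\xi'\in\R^d\,.
\end{equation}
Let $\lambda_i,P_i,Z_i,f_i,e_i,\mathcal A_i$ be the values of
$\partial_r\Gamma,P,Z,f,e,\mathcal A$ at these jets. Since
$|x-y|+|w_1-w_2|\le2\delta$, we have
\begin{gather*}
|\lambda_i-1|\le\zeta\,,\qquad|P_i-q|\le C\zeta Q\,,\qquad
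|Z_i|\le C\zeta Q^2\,,\\
|\lambda_1-\lambda_2|\le C\zeta\delta\,,\qquad
|P_1-P_2|\le C\zeta\delta Q\,,\qquad|Z_1-Z_2|\le C\zeta\delta Q^2\,.
\end{gather*}
By \eqref{eq:ell} there is $\ell$ with
$|\ell-1|+|(\lambda_1/\lambda_2)\gamma(\mathcal A_2)-\gamma(\ell\mathcal A_2)|
\le C\zeta\delta$, and $\ell\in[1/2,2]$ for small $\zeta_0$. Multiply the
supersolution inequality by $\lambda_1/\lambda_2$ and subtract it from the
subsolution inequality. This gives \eqref{eq:D1} with $\lambda=\lambda_1$,
$A_1=\mathcal A_1$, and $A_2=\ell\mathcal A_2$.

The lower-order terms in $A_1-A_2$ satisfy
\[
|\Tr[a(P_1)Z_1-\ell a(P_2)Z_2]|+|f_1-\ell f_2|\le C(Q^pS+\delta)\,.
\]
Put $a_1:=\lambda_1a(P_1)$ and $a_2:=\ell\lambda_2a(P_2)$. Applying
\eqref{eq:matrix} to the columns of their square roots gives
\[
\Tr[a_1X_1-a_2X_2]\le Cn|a_1^{1/2}-a_2^{1/2}|^2\le CnQ^{p-2}S^2\,,
\]
and \eqref{eq:D2} follows.

If $\rho'\ge1$ or $\mu=1$, then $\mu+|P_i|$ is comparable to $Q$ for small
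$\zeta_0$. In these cases, and when $p\ge4$, assertion (i) follows from
\eqref{eq:sigma}. In the remaining case $P_i=\lambda_iq$, and \eqref{eq:sigma}
gives $|\sigma(P_1)-\sigma(P_2)|\le C|q|^{p/2-1}|\lambda_1-\lambda_2|$.

For (ii), let $\hat z:=z/|z|$. We have $N\hat z\cdot\hat z=\iota-|q|^2\le-cQ^2$
and $a_i\ge2c_0Q^{p-2}I$ for some $c_0>0$. The square roots of
$a_i-c_0Q^{p-2}\hat z\otimes\hat z$ differ by at most $CQ^{p/2-1}S$, so these
two matrices can be treated as above. The remaining term is
$c_0Q^{p-2}(X_1-X_2)\hat z\cdot\hat z$. By \eqref{eq:matrix} with
$\xi=-\xi'=\hat z$, it is at most $-cQ^p$.
\end{proof}

We now fix the profile used to build $\rho$. Let $p_0:=\min\{p,3\}$ if $\mu=0$
and $p_0:=3$ if $\mu=1$. Since $p_0>2$, there is $\theta\in(0,1/12)$ with
\begin{equation}\label{eq:theta}
(\tfrac12-\theta)(p_0-1-\theta)>\tfrac12+2\theta\,.
\end{equation}
Choose a convex $\chi\in C^2([0,\infty))$ with $\chi'(s)=s^{1/\theta}$ near zero
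and $\chi(s)=1+s$ for $s\ge1$. Then
\begin{equation}\label{eq:chi}
1+s\le\chi\le2+s\,,\qquad\chi-s\chi'\ge1\,,\qquad
\chi''+\chi'/s\le C(\chi')^{1-\theta}\,.
\end{equation}

\subsection{Strict comparison}

\begin{prop}\label{prop:strict}
Suppose that $k<0$ on $\oO\times\R$, and that
\begin{equation}\label{eq:BC}
\ou(t,x)-\uv(t,y)\le C|x-y|\qquad
\text{if $t=0$, $x\in\partial\OO$, or $y\in\partial\OO$}\,.
\end{equation}
Then $\ou\le\uv$ on $[0,T)\times\oO$.
\end{prop}

\begin{proof}
Let $\eta>0$ be such that $k\le-2\eta$ on $\oO\times[-R,R]$. For small $\tau>0$
we use the chart given by
\[
\Xi_t:=\frac1\tau\int_{t-\tau}^t\Phi_s^{-1}\,\d s\,,
\]
where $\Phi_s$ is the identity for $s<0$. By the H\"older continuity of the
flow,
\[
\norm{\Gamma_t-r}_{C^3}\le\zeta:=\tau^{1/2-\theta}\,,\qquad
\norm{e(t)}_{C^1}\le\tau^{-1/2-\theta}\qquad\forall\,t\in[0,T]\,.
\]
Condition \eqref{eq:BC} holds for $w_1,w_2$ with a constant $C_1$ independent of
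$\tau$. Set $m:=\tau^{1/2+2\theta}$ and $L:=m^{-1/p}$. In \eqref{eq:Theta} take
$[t_0,t_1)=[0,T)$, $\psi=0$, and
\[
M(t):=C_1m+\frac{\eps e^{t/\tau}}{T-t}\,,\qquad
\rho(z):=m\chi\Big(\frac{|z|}m\Big)+m\chi\Big(\frac{L(|z|-m)^+}m\Big)\,.
\]
We claim that $\eps_*=0$ for small $\tau$. Otherwise there is a contact point.
At this point
\[
\Theta>C_1m+cL(|z|-m)^+\ge C_1|z|\,,
\]
so it is interior and Lemma~\ref{lem:double} applies. Below, $o(1)$ refers to
$\tau\searrow0$ and is uniform in $\eps_*$.

If $|z|\ge m$, then $1\le\rho'\le2L$ and $n\le CL^2/m$. By \eqref{eq:D2} and
part (i) of the lemma,
\[
A_1-A_2\le C(\zeta^2L^p/m+\zeta L^p+1)\delta\le C\tau^{-6\theta}\delta\,.
\]
If $|z|<m$, then $|q|\le1$ and $|P_i-q|\le C\zeta$. Use \eqref{eq:sigma}, except
when $\mu=0$ and $|q|\le C\zeta$, where we use
$|\sigma(P_i)|\le C\zeta^{p/2-1}$. Together with \eqref{eq:chi}, this gives
\[
S^2\le C\zeta^2(\zeta+|q|)^{p_0-4}\,,\qquad
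n\le C(\zeta+|q|)^{1-\theta}/m\,.
\]
Hence $S=o(1)$, and $nS^2\le C\zeta^{p_0-1-\theta}/m=o(1)$ by \eqref{eq:theta}.
In both cases
\begin{equation}\label{eq:both}
A_1-A_2\le C\tau^{-6\theta}\delta+o(1)\,.
\end{equation}

Suppose that $|z|\ge m+m/L$. Then $\rho'\ge L$ and $\rho''=0$, so we can add
$-cL^p$ to the right side of \eqref{eq:both}. From \eqref{eq:D1} and
\eqref{eq:gamma} we get
\[
0\le-c\tau^{-1/2-2\theta}+C\tau^{-1/2-\theta}\,,
\]
which is false for small $\tau$. Thus $|z|\le2m$ and
$\delta\le(M-C_1m)+Cm$. Since $\tau^{-1/2-\theta}m\to0$, relations
\eqref{eq:D1}, \eqref{eq:both}, and \eqref{eq:gamma} now give
\[
\frac{M-C_1m}{2\tau}\le\lambda M'
\le-\eta+C\tau^{-1/2-\theta}(M-C_1m)+o(1)\,.
\]
This is again false for small $\tau$, which proves the claim.

Taking $x=y$ gives $w_1-w_2\le(C_1+4)m$. Let $\tau\searrow0$.
\end{proof}

\subsection{Comparison without a uniform gap}

\begin{prop}\label{prop:gron}
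Suppose that $\ou=\uv=0$ on $[0,T]\times\partial\OO$.
\begin{itemize}
\item[(a)] Let $\gamma$ be Lipschitz and assume {\rm(S1)} or {\rm(S2)}. Then
$\ou-\uv\le K\max_{\oO}(\ou-\uv)^+(0)$ on $[0,T)\times\oO$, where $K$ depends
only on $R$, $\Phi$, and the coefficients.
\item[(b)] Let $\partial\OO\neq\emptyset$, $\mu=1$, and $k<0$ on $\OO\times\R$.
If $\ou(0,x)-\uv(0,y)\le C|x-y|$ for all $x,y$, then $\ou\le\uv$ on
$[0,T)\times\oO$.
\end{itemize}
\end{prop}

\begin{proof}
We work on an interval $[t_0,t_1)\subset[0,T)$ of length at most $h$, in the
chart $\Gamma_t=\Phi_t\circ\Phi_{t_0}^{-1}$. Here $e=0$ and $\Gamma_{t_0}$ is
the identity. For $t_*\in(0,h]$ and $L_0\ge1$, set
\[
s:=t-t_0+t_*\,,\qquad\zeta:=s^{1/4}\,,\qquad L:=L_0s^{-1/p}\,.
\]
If $h$ is small, then $\norm{\Gamma_t-r}_{C^3}\le\zeta\le\zeta_0$ and $s\le1$.
The constants $h$ and $L_0$ will be fixed independently of $t_0$ and $t_*$. Let
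$\eps_1\ge0$ be the least number such that
\begin{equation}\label{eq:IC}
\ou(t_0,x)-\uv(t_0,y)\le\eps_1+\log(1+L(t_0)|x-y|)\qquad\forall\,x,y\,.
\end{equation}

\smallskip\noindent{\sc Step 1: the boundary.} We claim that
\begin{equation}\label{eq:bdry}
w_1,\ -w_2\le\eps_1+\log(1+L\dist)\qquad\text{on }[t_0,t_1)\times\oO\,.
\end{equation}
This is clear on $\partial\OO$. At $t=t_0$ it follows from \eqref{eq:IC} by
choosing a nearest boundary point. Suppose that it fails for $w_1$. For small
$\iota>0$, the function $w_1-\log(1+L\dist)-\iota/(t_1-t)$ then has a positive
interior maximum. There $L\dist\le C$, so $\dist$ is $C^2$ nearby if $L_0$ is
large. The test function has gradient $q$ with $cL\le|q|\le L$, Hessian
$-q\otimes q+|q|D^2\dist$, and time derivative at least $-1/s=-L^p/L_0^p$. Hence
$\mathcal A\le-cL^p+C\zeta L^p+CL^{p-1}$. For small $h$ and large $L_0$,
equation \eqref{eq:chart} and \eqref{eq:gamma} give
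\begin{equation}\label{eq:absurd}
-CL^p/L_0^p\le-cL^p+C\,.
\end{equation}
As $L\ge L_0$, this is false for large $L_0$. The proof for $-w_2$ is the same.

\smallskip\noindent{\sc Step 2: contact points.}
For $\Lambda,\iota>0$, take in \eqref{eq:Theta}
\[
M:=\eps e^{\Lambda\zeta}\Big(1+\frac\iota{t_1-t}\Big)\,,\qquad
m:=\zeta M\,,\qquad\rho:=m\chi(L|z|/m)\,.
\]
In case (a) let $\psi=0$. In case (b) we choose $\psi$ below, with
$|\nabla\psi|\le t_*^{1/4}$ and $D^2\psi\le CI$. We claim that $\eps_*\le\eps_1$
for large $\Lambda$. Otherwise $\Theta_{\eps_*}$ has a contact point. Since
$\Theta_{\eps_*}>\eps_1+\log(1+L|z|)$, this point is interior by \eqref{eq:IC}
and \eqref{eq:bdry}.

At the contact point $n\le CL^2/\rho$, $Q\le2L$, $\zeta\delta\le2\rho$, and
$\zeta L^p\ge1$. Lemma~\ref{lem:double}(i) applies and gives
\begin{equation}\label{eq:AA}
A_1-A_2\le C_2\zeta L^p\delta+\lambda M\Tr[a(P_1)D^2\psi]\,,
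\end{equation}
with $C_2$ independent of $\psi$ and $\Lambda$. By \eqref{eq:chi},
\begin{equation}\label{eq:dt}
\partial_t\Theta\ge M'-\rho/s\ge\tfrac14\Lambda s^{-3/4}M-\rho/s\,.
\end{equation}
If $L|z|\ge m$, we can add $-cL^p$ to the right side of \eqref{eq:AA}, whose
trace term is at most $CL^{p-2}$. For small $h$ and large $L_0$, inequality
\eqref{eq:D1} leads to \eqref{eq:absurd} again. We fix $h$ and $L_0$ so that
this case is excluded. Thus $\rho\le2\zeta M$ and $\delta\le3M$, and
\eqref{eq:D1} and \eqref{eq:dt} give
\begin{equation}\label{eq:last}
(\tfrac18\Lambda-C)s^{-3/4}M\le\gamma(A_1)-\gamma(A_2)+k(x,\ou(t,x))\,.
\end{equation}

In case (a), the right side is at most $C\zeta L^pM=CL_0^ps^{-3/4}M$. This is a
contradiction for a large $\Lambda$ independent of $t_*$.

In case (b), let $L_*:=L(t_0)$ and $\psi:=\psi_0(\dist)$. We take
$\psi_0\in C^2$ concave, with $\psi_0(0)=0$ and $0\le\psi_0'\le t_*^{1/4}$,
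constant outside a small neighbourhood of zero, and with $\psi_0''(0)$ very
negative. Since $\mu=1$,
\[
\Tr[a(P)D^2\psi]\le(1+|P|)^{p-2}(c\psi_0''+C)\le-6C_2L_*^p
\]
for all $P$, on some strip $\{\dist<d_0\}$. If $x$ is in the strip, then
$A_1\le A_2$ by \eqref{eq:AA}, and the right side of \eqref{eq:last} is
nonpositive. Outside the strip $k(x,\ou)\le-\eta$ for some $\eta>0$, and by
\eqref{eq:gamma} the right side is at most $C_\eta L_*^pM$. We reach a
contradiction for a large $\Lambda$, now depending on $t_*$.

\smallskip\noindent{\sc Step 3: iteration.}
Letting $\iota\searrow0$ in $w_1-w_2\le\Theta_\eps$ for $\eps>\eps_1$, we obtain
\begin{equation}\label{eq:out}
w_1(t,x)-w_2(t,y)\le4e^\Lambda\eps_1+\log(1+L(t)|x-y|)\,,\qquad t\in[t_0,t_1)\,.
\end{equation}
In case (a), take $x=y$ and let $t_*\searrow0$. By semicontinuity,
$\eps_1\to\max(\ou-\uv)^+(t_0)$. Hence $\ou-\uv\le C\max(\ou-\uv)^+(t_0)$ on
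$[t_0,t_1)$. In case (b), a bound $\ou(t_0,x)-\uv(t_0,y)\le C|x-y|$ gives
$\eps_1=0$ for small $t_*$, because $\ou$ and $\uv$ are bounded. Then
\eqref{eq:out} gives a bound of the same form at every time in $[t_0,t_1)$. In
both cases we conclude by taking successively $t_0=0,h/2,h,\dots$ and
$t_1=\min\{t_0+h,T\}$.
\end{proof}

\section{Existence of martingale solutions}\label{sec:mart}

The It\^o formula of \cite{SS} uses a trace-class hypothesis linking the noise
and the derivative of $B$, which we do not assume. We follow the scheme of that
paper, with a one-sided formula in its place. The It\^o correction
\[
\mathcal T(u):=\frac12\sum_j\int_\OO
a(\nabla u)\nabla(g_j(u))\cdot\nabla(g_j(u))
\]
is continuous on $V$ and bounded by $C(1+\widehat B(u))$.

\begin{lem}\label{lem:lower}
Let $u$ be continuous in $H$, with $u(0)=u_0\in V$ and
$\d u=v\,\d t+\sum_jg_j(u)\,\d W_j$. Assume that
$\E\sup_t\norm{u(t)}_V^p<\infty$ and that $v,B(u)\in L^2(\Omega\times(0,T);H)$
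are progressive. For almost every $t$,
\[
\E\widehat B(u(t))\ge\widehat B(u_0)
+\E\int_0^t\big((B(u),v)+\mathcal T(u)\big)\d s\,.
\]
\end{lem}

\begin{proof}
Let $\Sigma:=\beta(\nabla u)$. Whenever $B(u)\in H$, we have
$\Sigma\in H^1_{\rm loc}(\OO)$. This is obvious for $d=1$. For $d\ge2$, the
eigenvalues of $a$ have bounded ratio, so \cite[Thm.~1.2]{GM} bounds the
interior $H^1$ norm of $\beta(\nabla u)$ in terms of $\norm{B(u)}_{L^2}$ and the
energy. One applies this estimate to local Dirichlet problems with bounded right
sides converging to $B(u)$ in $L^2$.

Let $\vartheta\in[0,1]$ be the product of three factors: a smooth cutoff
supported in some open set $\OO'\Subset\OO$; a smooth compactly supported
function of $\Sigma$, vanishing near zero if $\mu=0$; and the indicator of
$\norm{\Sigma(t)}_{H^1(\OO')}+\norm{u(t)}_V\le N$. For $j\le N$, the fields
\[
\xi_j:=\vartheta\,a(\nabla u)\nabla(g_j(u))
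\]
are progressive and bounded in $L^\infty\cap H^1_0$. Indeed, apart from the
indicator, they are Lipschitz functions of $(x,u,\Sigma)$. Put
\[
\Sigma_h:=\Sigma(t)+\sum_{j\le N}\xi_j(t)\big(W_j(t+h)-W_j(t)\big)\,.
\]
The Fenchel inequality at time $t+h$ and the Fenchel equality at time $t$ give
\begin{align*}
\widehat B(u(t+h))-\widehat B(u(t))\ge{}&-(\dv\Sigma_h,u(t+h)-u(t))\\
&-\int_\OO\big(\widehat\beta^*(\Sigma_h)-\widehat\beta^*(\Sigma(t))
-\nabla u(t)\cdot(\Sigma_h-\Sigma(t))\big)\,.
\end{align*}
Take expectations and divide by $h$. By the It\^o isometry, the first term on
the right converges in $L^1(\d t)$ to
$\E[(B(u),v)+\sum_{j\le N}(\xi_j,\nabla(g_j(u)))]$. The conjugate
$\widehat\beta^*$ grows at most quadratically. It is $C^2$ near the compact set
of values of $\Sigma$ allowed by $\vartheta$, with Hessian $a(\nabla u)^{-1}$
at $\Sigma$. By dominated convergence, the second term tends to
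$-\frac12\E\sum_{j\le N}\int_\OO a(\nabla u)^{-1}\xi_j\cdot\xi_j$. The sum of
the two limits is
\[
\E(B(u),v)+\E\sum_{j\le N}\int_\OO
(\vartheta-\tfrac12\vartheta^2)\,a(\nabla u)\nabla(g_j(u))\cdot\nabla(g_j(u))\,.
\]
Integrate in time, using the lower semicontinuity of $\E\widehat B(u(\cdot))$ at
zero. Finally, let $N\to\infty$ and $\vartheta\to1$ on $\{a(\nabla u)\ne0\}$.
\end{proof}

For $\varkappa\in[0,1]$, let $({\rm P}_\varkappa)$ be problem \eqref{eq:main}
with $\gamma+\varkappa$ in place of $\gamma$. It satisfies Assumption {\bf A}
uniformly in $\varkappa$. We call a solution \emph{admissible} if, with
$v=\partial_tu^d$,
\begin{gather}
\E\sup_t\norm{u(t)}_V^r+\E\norm{v}_{L^2(0,T;H)}^r\le C_r
\qquad\forall\,r<\infty\,,\label{eq:mom}\\
\E\widehat B(u(t))\le\widehat B(u_0)
+\E\int_0^t\big((B(u),v)+\mathcal T(u)\big)\d s\qquad\text{for a.e.~}t\,.
\label{eq:energy}
\end{gather}
Here $C_r$ are the constants obtained in the next proof. They depend on the
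datum only through a bound for $\norm{u_0}_V$.

\begin{prop}\label{prop:mart}
{\rm(i)} For every $u_0\in V$, problem $({\rm P}_\varkappa)$ has an admissible
martingale solution.

{\rm(ii)} Let $(u_n)_n$ be a monotone sequence of admissible solutions of
$({\rm P}_{\varkappa_n})$ on one basis, with $\varkappa_n\to\varkappa$ and
$u_n(0)\to u_0$ in $V$. Then $u_n$ converges almost everywhere to an admissible
solution of $({\rm P}_\varkappa)$ with datum $u_0$.
\end{prop}

\begin{proof}
(i) We may take $\varkappa=0$. Let $R_n$ be finite-rank operators on $V$ with
increasing ranges $H_n$, such that $R_n\to I$ strongly and
$\norm{\nabla R_nz}_{L^p}\le C\norm{\nabla z}_{L^p}$. One can use Fej\'er means
on the torus and a Schauder basis \cite{FJN} otherwise. Let
$\Pi_n:V^*\to H_n$ extend the $H$-orthogonal projection. Write
$\alpha=\partial\widehat\alpha$ and $\widehat A(v):=\int_\OO\widehat\alpha(v)$.
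This functional is continuous, strictly convex, and quadratically coercive on
$H$. Therefore
\begin{equation}\label{eq:gal}
\begin{gathered}
w_n=\Pi_n(F(u_n)-B(u_n))\,,\\
\widehat A(v')\ge\widehat A(v_n)+(w_n,v'-v_n)\qquad\forall\,v'\in H_n
\end{gathered}
\end{equation}
defines $v_n\in H_n$ as a continuous function of $(t,u_n)\in[0,T]\times H_n$.
Moreover, $\norm{w_n}_H\le C(1+\norm{v_n}_H)$ and
$(w_n,v_n)\ge c\norm{v_n}_H^2-C$. The equation
\[
\d u_n=v_n\,\d t+\sum_{j\le n}R_ng_j(u_n)\,\d W_j\,,\qquad u_n(0)=R_nu_0\,,
\]
has continuous coefficients, and hence a weak solution up to explosion. We have
$\langle B(u_n),v_n\rangle=(F(u_n)-w_n,v_n)$. Thus It\^o's formula for
$\mathcal E:=1+\widehat B(u_n)+\norm{u_n}_H^2$ gives
\[
\d\mathcal E+c\norm{v_n}_H^2\,\d t\le C\mathcal E\,\d t+\d\mathcal M\,,\qquad
\d\langle\mathcal M\rangle\le C\mathcal E^2\,\d t\,,
\]
with a local martingale $\mathcal M$. By the Burkholder--Davis--Gundy and
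Gronwall inequalities, there is no explosion and \eqref{eq:mom} holds uniformly
in $n$.

The $u_n$ have bounded moments in $L^\infty(0,T;V)\cap C^{1/4}([0,T];H)$, so
they are tight in $C^0([0,T];H)$. The processes $\int_0^\cdot v_n$ are tight in
$C^0([0,T];V^*)$. We apply Skorokhod's theorem to these variables and the noise,
and identify the stochastic integral in the usual way, see \cite{FG}. On a new
basis and along a subsequence, $u_n\to u$ in $L^r(\Omega;C^0([0,T];H))$ for all
$r<\infty$, $v_n\rightharpoonup v$ and $w_n\rightharpoonup w$ in
$L^2(\Omega\times(0,T);H)$, and $\d u=v\,\d t+\sum_jg_j(u)\,\d W_j$. Since
\[
\E\int_0^T\langle B(u_n),u_n-R_nu\rangle\,\d t
=\E\int_0^T(F(u_n)-w_n,u_n-R_nu)\,\d t\to0\,,
\]
inequality \eqref{eq:pconv} gives $u_n\to u$ in $L^p(\Omega\times(0,T);V)$. It
follows that $F(u_n)\to F(u)$, that $w=F(u)-B(u)$, and that the It\^o
corrections of $\widehat B(u_n)$ converge to $\mathcal T(u)$ in
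$L^1(\Omega\times(0,T))$. It\^o's formula for $\widehat B(u_n)$, lower
semicontinuity, and Lemma~\ref{lem:lower} give, for almost every $t$,
\begin{equation}\label{eq:limsup}
\begin{split}
\limsup_n\E\int_0^t(w_n,v_n)\,\d s
&\le\widehat B(u_0)-\E\widehat B(u(t))
+\E\int_0^t\big((F(u),v)+\mathcal T(u)\big)\d s\\
&\le\E\int_0^t(w,v)\,\d s\,.
\end{split}
\end{equation}
We can now pass to the limit in the integrated form of \eqref{eq:gal}, for
processes $v'$ with values in a fixed $H_m$. By density,
$w\in\partial\widehat A(v)$, that is, $v=\gamma(w)$. Letting $v'\to v$ in the
same inequality shows that
$\liminf_n\E\int_0^t(w_n,v_n)\,\d s\ge\E\int_0^t(w,v)\,\d s$. The first line of
\eqref{eq:limsup} then gives \eqref{eq:energy}, and \eqref{eq:mom} follows by
lower semicontinuity.

(ii) Monotonicity and \eqref{eq:mom} give $u_n\to u$ in
$L^2(\Omega\times(0,T);H)$ on the given basis. The stochastic integrals
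converge, and $v_n=\partial_tu_n^d$ and $w_n=F(u_n)-B(u_n)$ converge weakly
along a subsequence. So $u$ has a continuous version which is an It\^o process.
The rest of the proof of (i) applies with $R_n=\Pi_n=I$, with $v_n-\varkappa_n$
in place of $v_n$ in \eqref{eq:gal}, and with \eqref{eq:energy} in place of
It\^o's formula for $\widehat B(u_n)$.
\end{proof}

\section{Uniqueness and probabilistically strong solutions}\label{sec:proofs}

We use two facts from the Yamada--Watanabe theory, in the general form of
\cite{Kurtz}. First, two solutions, or two pairs of solutions, given on
different bases can be realized on one basis with the same noise, without
changing their joint laws with the noise. This is done by making them
conditionally independent given $W$, and we call it \emph{gluing}. Second,
existence of a martingale solution and pathwise uniqueness imply uniqueness in
law and existence of a probabilistically strong solution on every basis. We also
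use the bounded, strictly increasing functional
\[
\mathcal J(u):=\int_0^T\!\!\int_\OO\arctan u\,\d x\,\d t\,.
\]

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u,v$ solve $({\rm P}_\varkappa)$ and $({\rm P}_{\varkappa'})$ on one basis,
with Lipschitz data. We have
\begin{equation}\label{eq:order}
\varkappa<\varkappa'\ \text{ and }\ u_0\le v_0
\quad\Longrightarrow\quad u\le v\,.
\end{equation}
Indeed, apply Propositions~\ref{prop:visc} and~\ref{prop:strict} to $u^*$ and
$v_*$, with $\gamma+\varkappa'$ in place of $\gamma$ and
$k=\varkappa-\varkappa'$. Condition \eqref{eq:BC} follows from
Proposition~\ref{prop:visc}(ii).

Fix a Lipschitz datum. If pathwise uniqueness fails for $({\rm P}_\varkappa)$,
choose two different solutions $u,v$ on one basis. The open interval
$I_\varkappa:=(\E\mathcal J(u\wedge v),\E\mathcal J(u\vee v))$ is nonempty. By
gluing and \eqref{eq:order}, these intervals are disjoint for different
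$\varkappa$. Thus pathwise uniqueness holds for all but countably many
$\varkappa$. For each such value, Proposition~\ref{prop:mart}(i) and the
Yamada--Watanabe theorem give an admissible, probabilistically strong solution.

Now let $u_0\in V$. Choose Lipschitz functions $\varphi_i\in V$ with
$\norm{\varphi_i-u_0}_V\le2^{-i}$, and set
\[
u_0^{n,m}:=\varphi_n+\sum_{i=n}^m|\varphi_{i+1}-\varphi_i|\,,\qquad m\ge n\,.
\]
These data are Lipschitz, bounded in $V$, nondecreasing in $m$, and
nonincreasing in $n$. They converge in $V$ as $m\to\infty$, and their limits
converge to $u_0$ in $V$. Choose $\varkappa_{n,m}\in(\frac1{n+1},\frac1n)$,
strictly increasing to $1/n$ in $m$, such that $({\rm P}_{\varkappa_{n,m}})$
with datum $u_0^{n,m}$ has an admissible, probabilistically strong solution
$u^{n,m}$. By \eqref{eq:order},
\[
u^{n+1,m}\le u^{n,m}\le u^{n,m+1}\,.
\]
Apply Proposition~\ref{prop:mart}(ii) with the augmented filtration of $W$,
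first as $m\to\infty$ and then as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
It suffices to prove \eqref{eq:stab} for any two solutions on one basis. This
gives pathwise uniqueness, and the rest follows from
Proposition~\ref{prop:mart}(i). Under (S1) or (S2), estimate \eqref{eq:stab}
follows from Propositions~\ref{prop:visc} and~\ref{prop:gron}(a) applied to
$u^*$ and $v_*$. It extends to $t=T$ by continuity in $H$.

Under (S3) we have $\Phi_t(x,r)=r+\sum_jg_j(x)W_j(t)$. Let
$\eps>\norm{(u_0-v_0)^+}_{L^\infty}$ and
$\Lambda:=1+\operatorname{Lip}(\gamma)\operatorname{Lip}(f)$. Then
$\ou:=u^*-\eps e^{\Lambda t}$ is a $k$-subsolution with $k=-\eps$. It lies
strictly below $v_*$ on the parabolic boundary, so \eqref{eq:BC} holds by
semicontinuity and boundedness. Proposition~\ref{prop:strict} gives
\eqref{eq:stab} with $K=e^{\Lambda T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
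Let $u,v$ be solutions on one basis with Lipschitz data $u_0\le v_0$. For
$\eps>0$, define
\[
\frac{\d\P_\eps}{\d\P}:=\exp\Big(-\eps\sum_jh_jW_j(T)
-\tfrac12\eps^2\norm{h}_{\ell^2}^2T\Big)\,.
\]
By Girsanov's theorem, the processes $W_j(t)+\eps h_jt$ are independent Brownian
motions under $\P_\eps$. With respect to them, $u$ is a solution with drift
\eqref{eq:k}, where $k=-\eps g_*$. Glue this solution with the pair $(u,v)$
under $\P$, and call the resulting processes $u_\eps$ and $(u',v')$.

By \eqref{eq:pos}, $k<0$ on $\OO\times\R$. We use Proposition~\ref{prop:visc},
followed by Proposition~\ref{prop:strict} on the torus and by
Proposition~\ref{prop:gron}(b) in the Dirichlet case. This gives $u_\eps\le u'$
and $u_\eps\le v'$. Consequently,
\[
\int_\Omega\mathcal J(u)\,\d\P_\eps\le\E\mathcal J(u\wedge v)\,.
\]
As $\eps\searrow0$, the measures $\P_\eps$ converge to $\P$ in total variation.
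Hence $\E\mathcal J(u)\le\E\mathcal J(u\wedge v)$, which forces $u\le v$ almost
surely. For $u_0=v_0$, exchanging $u$ and $v$ gives pathwise uniqueness. We
conclude by Proposition~\ref{prop:mart}(i) and the Yamada--Watanabe theorem.
\end{proof}

\section{Applications}\label{sec:appl}

Our first example combines viscosity and dry friction with a degenerate energy:
\begin{equation}\label{eq:ex1}
\partial_tu^d+\operatorname{sign}(\partial_tu^d)-\Delta_pu
\ni f(t,x,u,\nabla u)\,,\qquad
\d u=\partial_tu^d\,\d t+\sum_jg_j\,\d W_j\,.
\end{equation}
Here $\gamma(A)=(|A|-1)^+\operatorname{sign}A$ is Lipschitz and satisfies
Assumption {\bf A}.

\begin{cor}
Let $p\ge2$, assume {\bf F} and {\bf G}, and let either $g_j=g_j(x)$ for all $j$
or $g_j=g_j(u)$ for all $j$. For every $u_0\in V\cap C^0(\oO)$, problem
\eqref{eq:ex1} has a unique solution. It is probabilistically strong and
satisfies \eqref{eq:stab}.
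\end{cor}

Our second example is that of \cite[\S3]{OSS}, which builds on \cite{Akagi}. Let
$\OO$ be a smooth bounded domain, let $\lambda$ exceed its first Dirichlet
eigenvalue, and let $q>2$. Set $\alpha(r)=|r|^{q-2}r$ and $f(r)=\lambda r$ for
$|r|\le M$. Outside this interval, extend $\alpha$ affinely as a $C^1$ function
and $f$ by constants. For a suitable $M$, the Dirichlet problem
\[
\alpha(\partial_tu)-\Delta u=f(u)\,,\qquad u(0)=0\,,
\]
has a continuum of solutions. Let $e_1>0$ be the first eigenfunction.
Theorem~\ref{thm3} gives the following.

\begin{cor}\label{cor2}
For every $\eps>0$ and every Lipschitz $u_0\in H^1_0(\OO)$, including $u_0=0$,
the Dirichlet problem
\[
\alpha(\partial_tu^d)-\Delta u=f(u)\,,\qquad
\d u=\partial_tu^d\,\d t+\eps e_1\,\d W_1\,,\qquad u(0)=u_0\,,
\]
has a pathwise unique solution, which is probabilistically strong.
\end{cor}

Finally, neither strict monotonicity nor \eqref{eq:pos} can be dropped from
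Theorem~\ref{thm3}. Consider spatially constant solutions on the torus, with
$u_0=0$ and one Brownian motion. If $\alpha$ vanishes on $[-1,1]$, $f=0$, and
$g_1=1$, then $u=W_1+\varkappa t$ solves \eqref{eq:main} for every
$|\varkappa|\le1$. If instead $\gamma(A)=\sqrt A$ on $[0,1]$, $\gamma(A)=A$
elsewhere, and $f(r)=g_1(r)=r$, then zero is a solution. With
$Z(t):=e^{W_1(t)-t/2}$, a second solution starts as
\[
u(t)=\frac{Z(t)}4\Big(\int_0^tZ(s)^{-1/2}\,\d s\Big)^2\,.
\]

\end{document}
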